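\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DDelta}{\overrightarrow{\Delta}}
\newcommand{\forms}{\Lambda^1T^*M}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[Riesz transforms and integral Ricci bounds]
{Riesz transforms under an integral bound on the Ricci curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a complete non-compact Riemannian manifold is volume doubling and that its heat kernel has a Gaussian upper bound. Chen, Magniez and Ouhabaz showed that an integral condition on the negative part of the Ricci curvature, with exponents $p_1>2$ and $p_2>3$, makes the Riesz transform $d\Delta^{-\frac12}$ bounded on $L^p$ for $1<p<p_2$. We give a short proof which quotes only textbook facts. One resolvent identity replaces their two perturbation arguments, and an obstacle decomposition replaces the off-diagonal estimates and the singular integral theory. The proof also covers $p=p_2$ and $p_2=3$.
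\end{abstract}

\maketitle

\section{Introduction}

Consider a connected, complete and non-compact Riemannian manifold $M$, with distance $\rho$ and measure $\mu$, and put $v(x,r)=\mu(B(x,r))$. We write $\Delta\ge0$ for the Laplace--Beltrami operator and $p_t(x,y)$ for the kernel of $e^{-t\Delta}$. Two classical hypotheses on $M$ are the doubling property
\begin{equation}\label{doubling}
v(x,\lambda r)\le C\lambda^Dv(x,r),\qquad x\in M,\ r>0,\ \lambda\ge1,
\end{equation}
and the Gaussian upper bound
\begin{equation}\label{gauss}
p_t(x,y)\le \frac{C}{v(x,\sqrt t)}\,e^{-c\rho(x,y)^2/t},\qquad x,y\in M,\ t>0.
\end{equation}
The Riesz transform $d\Delta^{-\frac12}$ is a contraction from $L^2(M)$ into $L^2(\forms)$, and one would like to know for which $p$ it is bounded on $L^p$.

Coulhon and Duong \cite{CD} showed that \eqref{doubling} and \eqref{gauss} suffice when $1<p\le2$, but not when $p>2$. Bakry \cite{B} obtained every $p\in(1,\infty)$ when the Ricci curvature $R$ is non-negative. Curvature enters through the Hodge--de Rham Laplacian $\DDelta=dd^*+d^*d$ on $1$-forms, which satisfies
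\[
\DDelta d=d\Delta\qquad\text{and}\qquad \DDelta=\nabla^*\nabla+R.
\]
Denote by $|R^-|$ the pointwise operator norm of the negative part of $R$. Devyver \cite{D} treated manifolds with a Sobolev inequality and Euclidean volume growth, under an integrability condition on $|R^-|$. Chen, Magniez and Ouhabaz \cite{CMO} removed these two geometric restrictions by working with the quantity
\begin{equation}\label{vol}
\|U\|_{vol}=\int_0^1\bigg\|\frac{|U|^{\frac12}}{v(\cdot,\sqrt t)^{\frac1{p_1}}}\bigg\|_{p_1}\frac{dt}{\sqrt t}
+\int_1^\infty\bigg\|\frac{|U|^{\frac12}}{v(\cdot,\sqrt t)^{\frac1{p_2}}}\bigg\|_{p_2}\frac{dt}{\sqrt t}.
\end{equation}
Their main theorem \cite[Theorem 4.1]{CMO} says that if \eqref{doubling} and \eqref{gauss} hold, and $\|R^-\|_{vol}<\infty$ for some $p_1>2$ and $3<p_2\le D$, then $d\Delta^{-\frac12}$ is bounded on $L^p$ for $1<p<p_2$. This is the theorem we reprove; see Theorem \ref{main}. The results of \cite{CMO} on Hardy spaces and on Schr\"odinger operators are not considered here.

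Coulhon, Devyver and Sikora \cite[Theorem 1.16]{CDS} extended the theorem in the course of their work on Gaussian bounds for heat kernels on forms. Under \eqref{doubling} and \eqref{gauss}, they obtain the range $1<p<\kappa$ from a Kato condition at infinity on $|R^-|$ and a bound $v(x_0,r)\ge cr^\kappa$ for $r\ge1$, where $\kappa>3$. Recently, He \cite{He} reached all $p\in(1,\infty)$ under Devyver's hypotheses when $M$ has one end. Chen, Duong, Li and Yan \cite{CDLY} derived all $p\in(2,\infty)$ from the inequality $|de^{-t\Delta}f|^2\le Ce^{-t\Delta}|df|^2$, which can fail in our setting.

The proof in \cite{CMO} begins, like Devyver's, by adding to $\DDelta$ a compactly supported potential $W\ge0$ which cancels most of $R^-$. Put $L=\DDelta+W$. That proof then needs four ingredients. Two of them are $L^p$--$L^q$ estimates for $e^{-tL}$ and a singular integral argument for $d^*L^{-\frac12}$, both going back to Magniez \cite{M}. The third is a comparison of $L^{-\frac12}d$ with $d(\Delta+W)^{-\frac12}$, through a boundary value problem on $(0,\infty)\times M$ as in \cite{C,D}. The fourth is a perturbation argument from \cite{AO}, which leads from $\Delta+W$ back to $\Delta$.

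We keep the operator $L$, but we never perturb the Laplacian on functions. We use instead the identity
\begin{equation}\label{key}
d(\Delta+s)^{-1}=(L+s)^{-1}d+(L+s)^{-1}\,W\,d(\Delta+s)^{-1},\qquad s>0.
\end{equation}
In the last term the derivative is seen only on the support of $W$, where interior elliptic regularity controls it. This disposes of the third and fourth ingredients. The first is replaced by H\"older's inequality in the Feynman--Kac formula.

For the second we use the obstacle decomposition which Ouyang, Spector and Stockdale \cite{OSS} applied to the Euclidean Riesz transform. With it, Chen, Jiang, Li and Li \cite{CJLL} settled the range $1<p\le2$ on all complete manifolds, and Ouhabaz \cite{O} treated elliptic and magnetic Schr\"odinger operators. We claim no credit for this method. We need a version for sections of a vector bundle and prove it in full in Section \ref{sec:weak}. It is applied to $L$ in Section \ref{sec:forms}, and the theorem is proved in Section \ref{sec:main}.

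All functions and forms are real. The letter $C$ stands for a constant which may change from one occurrence to the next. It may depend on $M$ and on the exponents, but never on the parameters $s$, $t$, $\eps$ or on the function being estimated.

\section{A weak type estimate for self-adjoint operators}\label{sec:weak}

In this section $L$ is any non-negative self-adjoint operator on the $L^2$ sections of a Riemannian vector bundle over $M$, and $\Gamma$ is a first order differential operator with smooth coefficients acting on these sections. Neither \eqref{doubling} nor \eqref{gauss} is assumed before Section \ref{sec:main}.

\begin{lemma}\label{obstacle}
Suppose that

a) $\D(L^{\frac12})$ embeds continuously in $W^{1,2}_{loc}$, and $\|\Gamma u\|_2\le\|L^{\frac12}u\|_2$ for all $u\in\D(L^{\frac12})$;

b) there is a measurable function $h$ with $1\le h\le2$ such that $\|h\,e^{-tL}u\|_1\le\|hu\|_1$ for all $t>0$ and $u\in L^1\cap L^2$.

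\noindent Then the operators $\Gamma(L+\eps)^{-\frac12}$ are of weak type $(1,1)$ and are bounded on $L^q$ for $1<q\le2$, uniformly in $\eps>0$.
\end{lemma}

The plan is that of \cite{OSS,CJLL}: we write $f=g+(L+\eps)^{\frac12}u$, where $g$ is controlled in $L^2$ and $u$ vanishes outside a set of controlled measure. As in \cite{CJLL}, we first solve a penalized equation. We do so by a fixed point argument modelled on the filling scheme of ergodic theory (compare \cite{Ch}), which requires no positivity.

\begin{proof}
Let $A=(L+\eps)^{\frac12}$ and $T=\Gamma A^{-1}$. By a), $T$ is a contraction on $L^2$. Give $L^1\cap L^2$ the norm $\|hu\|_1+\|u\|_2$. By b) and the subordination formula
\[
e^{-tA}=\frac1{\sqrt\pi}\int_0^\infty e^{-\sigma}e^{-\frac{t^2}{4\sigma}(L+\eps)}\frac{d\sigma}{\sqrt\sigma},
\]
the operator $e^{-tA}$ has norm at most $e^{-t\sqrt\eps}$ for each of the two norms $\|hu\|_1$ and $\|u\|_2$. Hence, for $n\ge1$, the operator
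\[
J_n=(I+n^{-1}A)^{-1}=\int_0^\infty e^{-t}e^{-tA/n}\,dt
\]
is a strict contraction for each of them.

Fix $f\in L^1\cap L^2$ and $\lambda>0$. In every fibre, let $P$ be the nearest point projection onto the closed ball $\{|\xi|\le\lambda\}$, and let $Q\xi=\xi-P\xi$. Then
\[
|P\xi|=\min(\lambda,|\xi|),\qquad |\xi|=|P\xi|+|Q\xi|.
\]
Convexity of the ball gives $\langle P\xi-P\eta,Q\xi-Q\eta\rangle\ge0$, so $Q$ is $1$-Lipschitz. By Banach's fixed point theorem, there is $z_n\in L^1\cap L^2$ such that
\[
z_n=J_n(f+Qz_n).
\]
Set $g_n=Pz_n$ and $u_n=z_n/n\in\D(A)$. Applying $I+n^{-1}A$ to the equation, we find
\begin{equation}\label{penalized}
f=g_n+Au_n,\qquad |g_n|=\min(\lambda,n|u_n|).
\end{equation}
Moreover,
\[
\|hg_n\|_1+\|hQz_n\|_1=\|hz_n\|_1\le\|hf\|_1+\|hQz_n\|_1.
\]
We cancel the finite quantity $\|hQz_n\|_1$ and obtain
\begin{equation}\label{good}
\|g_n\|_1\le2\|f\|_1,\qquad \|g_n\|_2^2\le2\lambda\|f\|_1.
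\end{equation}

Along a subsequence, $g_n$ converges weakly in $L^2$ to some $g$ with $\|g\|_2^2\le2\lambda\|f\|_1$. By a) and Rellich's theorem, $u_n=A^{-1}(f-g_n)$ then converges to $u=A^{-1}(f-g)$ in $L^2_{loc}$, and almost everywhere along a further subsequence. By \eqref{penalized}, $|g_n|\to\lambda$ a.e.\ on $\{u\ne0\}$. Fatou's lemma and \eqref{good} give
\[
\lambda\,\mu(\{u\ne0\})\le2\|f\|_1.
\]

Now $Tf=Tg+\Gamma u$. The first derivatives of a $W^{1,2}_{loc}$ function vanish a.e.\ on its zero set \cite[Lemma 7.7]{GT}. Applying this to the components of $u$ in local frames, we see that $\Gamma u=0$ a.e.\ on $\{u=0\}$. Therefore
\[
\mu(\{|Tf|>\lambda\})\le\mu(\{u\ne0\})+\lambda^{-2}\|g\|_2^2\le\frac4\lambda\|f\|_1.
\]
The $L^q$ bounds follow from the Marcinkiewicz interpolation theorem.
\end{proof}

\section{A perturbed Riesz transform on forms}\label{sec:forms}

Given a ball $B\subset M$, we put
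\begin{equation}\label{split}
W=\chi_B|R^-|,\qquad V=\chi_{M\setminus B}|R^-|,\qquad L=\DDelta+W.
\end{equation}
As $M$ is complete, $\Delta$ and $\DDelta$ are essentially self-adjoint on smooth compactly supported functions and forms \cite{St}. The same is true of $L$, because $W$ is bounded. For $\omega\in C_c^\infty(\forms)$ we have
\[
\|L^{\frac12}\omega\|_2^2=\|d\omega\|_2^2+\|d^*\omega\|_2^2+\|W^{\frac12}\omega\|_2^2 .
\]
Bochner's formula, applied to $\psi\omega$ with $\psi\in C_c^\infty(M)$, then gives $\|\nabla(\psi\omega)\|_2\le C_\psi(\|L^{\frac12}\omega\|_2+\|\omega\|_2)$. Thus hypothesis a) of Lemma \ref{obstacle} holds for $L$ and $\Gamma=d^*$.

Let $(X_t)$ be Brownian motion on $M$, with transition density $p_t(x,y)$. By convention, a function evaluated at $X_t$ after the lifetime of the path is zero. The Feynman--Kac semigroup
\[
S_tf(x)=\EE_x\big[e^{Y_t}f(X_t)\big],\qquad Y_t=\int_0^tV(X_s)\,ds,
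\]
is symmetric with respect to $\mu$. Since $L=\nabla^*\nabla+R+W$ and $R+W\ge-V$, the classical domination theorem states that
\begin{equation}\label{domination}
|e^{-tL}\omega|\le S_t|\omega|\quad\text{a.e.},\qquad \omega\in L^2(\forms);
\end{equation}
see \cite{HSU} and \cite[Chapter VII]{G}. It does not matter that $V$ may be unbounded. Indeed, \eqref{domination} holds for the Dirichlet realizations of $L$ on an exhaustion of $M$ by smooth relatively compact domains, and their semigroups converge strongly to $e^{-tL}$ because $C_c^\infty(\forms)$ is a core.

The next proposition combines Lemma \ref{obstacle} with Khas'minskii's lemma and two of its standard uses in the theory of Schr\"odinger semigroups, for which we refer to Simon \cite{Si}. A weight like the function $h$ below is also central in \cite{D2}.

\begin{proposition}\label{forms}
Let $2\le p<\infty$ and $q=\frac p{p-1}$. Assume that
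\begin{equation}\label{kato}
\sup_{x\in M}\int_0^\infty e^{-t\Delta}V(x)\,dt\le\frac1{2p}.
\end{equation}
Then

i) $|e^{-tL}\omega|^q\le2\,e^{-t\Delta}|\omega|^q$ a.e., for all $t>0$ and $\omega\in L^2(\forms)$;

ii) $\|(L+\eps)^{-\frac12}df\|_p\le C\|f\|_p$ for all $\eps>0$ and $f\in C_c^\infty(M)$.
\end{proposition}

\begin{proof}
By the Markov property and \eqref{kato}, each used $k$ times,
\[
\frac1{k!}\,\EE_xY_\infty^k=\int_{0<s_1<\dots<s_k}\EE_x\big[V(X_{s_1})\cdots V(X_{s_k})\big]\,ds\le(2p)^{-k}.
\]
Summing the exponential series gives $\EE_xe^{pY_\infty}\le2$. H\"older's inequality now yields
\[
S_t|\omega|\le2^{\frac1p}\big(e^{-t\Delta}|\omega|^q\big)^{\frac1q},
\]
and i) follows from \eqref{domination}, since $q\le p$.

Let $h(x)=\EE_xe^{Y_\infty}$. Then $1\le h\le2$, and $S_th\le h$ by the Markov property. By \eqref{domination} and the symmetry of $S_t$,
\[
\int_Mh\,|e^{-tL}\omega|\,d\mu\le\int_M(S_th)\,|\omega|\,d\mu\le\int_Mh\,|\omega|\,d\mu .
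\]
This is hypothesis b) of Lemma \ref{obstacle}. Hence $d^*(L+\eps)^{-\frac12}$ is bounded on $L^q$ uniformly in $\eps$, and ii) is the dual statement.
\end{proof}

\section{The Riesz transform on functions}\label{sec:main}

We come to the theorem of Chen, Magniez and Ouhabaz. The statement below contains theirs, and adds the cases $p=p_2$ and $p_2=3$.

\begin{theorem}\label{main}
Let $M$ satisfy \eqref{doubling} and \eqref{gauss}, and suppose that $\|R^-\|_{vol}<\infty$ for some $p_1>2$ and $3\le p_2<\infty$. Then $d\Delta^{-\frac12}$ maps $L^p(M)$ boundedly into $L^p(\forms)$ whenever $1<p\le p_2$.
\end{theorem}

\begin{remark}
If $D>3$, $v(x,r)\ge cr^D$ and $|R^-|\in L^{\frac D2-\eta}\cap L^{\frac D2+\eta}$ for some small $\eta>0$, one can take $p_1=D+2\eta$ and any $p_2<D$ close to $D$. This gives the range $1<p<D$, as in \cite{CMO}. For the connected sum of two copies of $\mathbb R^D$ this range is optimal \cite{CCH}.
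\end{remark}

We shall use twice that every non-increasing function $\varphi\ge0$ on $(0,\infty)$ satisfies
\begin{equation}\label{monotone}
\int_0^\infty\varphi(t)^2\,dt\le\frac12\Big(\int_0^\infty\varphi(t)\frac{dt}{\sqrt t}\Big)^2 .
\end{equation}
This is immediate from $2\sqrt t\,\varphi(t)\le\int_0^t\varphi(s)s^{-\frac12}ds$. It applies to any positive power of $\|e^{-t\Delta}U\|_\infty$, where $U\ge0$, since $e^{-t\Delta}$ is a contraction semigroup on $L^\infty$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $p=p_2$ and $q=\frac p{p-1}$. It is enough to show that
\begin{equation}\label{goal}
\|d(\Delta+\eps)^{-\frac12}f\|_p\le C\|f\|_p,\qquad \eps>0,\ f\in C_c^\infty(M).
\end{equation}
Indeed, Lemma \ref{obstacle}, applied to $\Delta$ with $\Gamma=d$ and $h=1$, gives the same inequality for exponents in $(1,2]$. By the spectral theorem, $d(\Delta+\eps)^{-\frac12}f\to d\Delta^{-\frac12}f$ in $L^2$ as $\eps\to0$. So these bounds pass to $d\Delta^{-\frac12}$ by Fatou's lemma, and interpolation gives the remaining exponents.

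The proof of \eqref{goal} has three steps. If $R^-\equiv0$, then $V=W=0$, so \eqref{kato} and the estimate \eqref{error} below are trivial and only Step III is needed. In Steps I and II we therefore assume $R^-\not\equiv0$.

\medskip
{\bf Step I}. We choose the ball $B$ and estimate the heat flow on $2B$.

By \eqref{gauss} and symmetry, $p_t(x,y)\le C/v(y,\sqrt t)$. For $U\ge0$ and $r\ge2$, Jensen's inequality gives
\[
\big(e^{-t\Delta}U(x)\big)^{\frac12}\le\Big(\int_Mp_t(x,y)U(y)^{\frac r2}\,d\mu(y)\Big)^{\frac1r}
\le C\bigg\|\frac{U^{\frac12}}{v(\cdot,\sqrt t)^{\frac1r}}\bigg\|_r .
\]
Take $r=p_1$ for $t\le1$ and $r=p_2$ for $t>1$. Then \eqref{monotone} shows that
\[
\int_0^\infty\|e^{-t\Delta}U\|_\infty\,dt\le C\|U\|_{vol}^2 .
\]
Fix $x_0\in M$. By dominated convergence, $\|\chi_{M\setminus B(x_0,r_0)}R^-\|_{vol}\to0$ as $r_0\to\infty$. We can thus fix a ball $B=B(x_0,r_0)$ so large that, in the notation \eqref{split}, $V$ satisfies \eqref{kato} and $W$ is not zero a.e.

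Define
\[
m(t)=\|e^{-t\Delta}\chi_{2B}\|_\infty^{\frac1p}\le1 .
\]
For $t\ge1$, $x\in2B$ and $y\in B$ we have $B(y,\sqrt t)\subset B(x,(1+3r_0)\sqrt t)$, so $v(y,\sqrt t)\le Cv(x,\sqrt t)$ by \eqref{doubling}. Hence
\[
m(t)^p\le C\int_{2B}\frac{d\mu(x)}{v(x,\sqrt t)}\le\frac C{v(y,\sqrt t)},\qquad t\ge1,\ y\in B.
\]
Multiplying by $W(y)^{\frac p2}$ and integrating in $y$, we get
\[
\|W^{\frac12}\|_p\,m(t)\le C\bigg\|\frac{|R^-|^{\frac12}}{v(\cdot,\sqrt t)^{\frac1p}}\bigg\|_p,\qquad t\ge1 .
\]
Since $\|W^{\frac12}\|_p>0$ and $\|R^-\|_{vol}<\infty$, it follows that
\begin{equation}\label{decay}
\int_0^\infty m(t)\frac{dt}{\sqrt t}<\infty .
\end{equation}

\medskip
{\bf Step II}. We prove that for $s>0$ and $f\in C_c^\infty(M)$,
\begin{equation}\label{error}
\|(L+s)^{-1}Wd(\Delta+s)^{-1}f\|_p\le Ck(s)\|f\|_p,
\end{equation}
where $k$ is non-increasing and $\int_0^\infty k(s)s^{-\frac12}ds<\infty$.

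For every function $F\ge0$, the symmetry of the heat kernel gives $\int_{2B}e^{-t\Delta}F\,d\mu\le m(t)^p\|F\|_1$. We apply this to $F=|f|^p$, using Jensen's inequality, and to $F=|\omega|^q$, using Proposition \ref{forms} i). As $p/q=p-1$, we obtain
\begin{equation}\label{local}
\|e^{-t\Delta}f\|_{L^p(2B)}\le m(t)\|f\|_p,\qquad
\|e^{-tL}\omega\|_{L^q(2B)}\le2m(t)^{p-1}\|\omega\|_q
\end{equation}
for $\omega\in L^2\cap L^q$. Since $p\ge3$, we have $m^{p-1}\le m^2\le1$, and $m^2$ is integrable by \eqref{monotone} and \eqref{decay}. By duality and the Laplace transform,
\begin{equation}\label{left}
\|(L+s)^{-1}\chi_B\|_{p\to p}=\|\chi_B(L+s)^{-1}\|_{q\to q}
\le2\int_0^\infty e^{-st}m(t)^2\,dt\le\frac C{1+s}.
\end{equation}

Next, $u=(\Delta+s)^{-1}f$ is smooth, and $\|\Delta u\|_p=\|f-su\|_p\le2\|f\|_p$. The interior elliptic estimate \cite[Theorem 9.11]{GT}, used in finitely many charts covering $\overline B$, reads
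\[
\|du\|_{L^p(B)}\le C\big(\|\Delta u\|_{L^p(2B)}+\|u\|_{L^p(2B)}\big).
\]
Together with the first inequality in \eqref{local}, it gives
\begin{equation}\label{right}
\|Wdu\|_p\le C\Big(1+\int_0^\infty e^{-st}m(t)\,dt\Big)\|f\|_p .
\end{equation}
Since $Wdu$ vanishes outside $B$, \eqref{left} and \eqref{right} imply \eqref{error} with
\[
k(s)=\frac1{1+s}+\int_0^\infty e^{-st}m(t)\,dt .
\]
By Fubini's theorem and \eqref{decay},
\[
\int_0^\infty k(s)\frac{ds}{\sqrt s}=\pi+\sqrt\pi\int_0^\infty m(t)\frac{dt}{\sqrt t}<\infty .
\]

\medskip
{\bf Step III}. We verify the identity \eqref{key} and integrate it.

Let $f\in C_c^\infty(M)$ and $u=(\Delta+s)^{-1}f$. The form $du$ is smooth, and
\begin{equation}\label{L2}
\|du\|_2=\|(\Delta+s)^{-1}\Delta^{\frac12}f\|_2\le s^{-1}\|df\|_2 .
\end{equation}
From $\DDelta d=d\Delta$ we get $(L+s)du=df+Wdu$, and the right hand side is in $L^2$. As $L$ is essentially self-adjoint on $C_c^\infty(\forms)$, it follows that $du\in\D(L)$. Applying $(L+s)^{-1}$, we obtain \eqref{key} on $C_c^\infty(M)$.

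Replace $s$ by $s+\eps$ in \eqref{key}, and use the formula $a^{-\frac12}=\frac1\pi\int_0^\infty(a+s)^{-1}s^{-\frac12}ds$. Since $d$ is closed, this gives
\begin{align*}
d(\Delta+\eps)^{-\frac12}f={}&(L+\eps)^{-\frac12}df\\
&+\frac1\pi\int_0^\infty(L+s+\eps)^{-1}Wd(\Delta+s+\eps)^{-1}f\,\frac{ds}{\sqrt s},
\end{align*}
all the integrals involved being absolutely convergent in $L^2$ by \eqref{L2}. The first term on the right has $L^p$ norm at most $C\|f\|_p$ by Proposition \ref{forms} ii). So does the second, by \eqref{error} and $k(s+\eps)\le k(s)$. This proves \eqref{goal} and the theorem.
\end{proof}

\begin{remark}
The hypotheses \eqref{doubling} and \eqref{gauss} served only in Step I, and the exponential factor in \eqref{gauss} was never used. Consequently, for $3\le p<\infty$, the Riesz transform is bounded on $L^p$ on every complete manifold which contains a ball $B$ satisfying \eqref{kato} and \eqref{decay}.
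\end{remark}

\end{document}
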